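\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\op}{\overline\partial}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Summable critical points and instability of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Avila's theorem on the instability of
rational maps with non-empty Fatou set and a summable critical point. The
proof also shows that the non-triviality hypothesis of that theorem always
holds.
\end{abstract}

\maketitle

\section{Introduction}

The Fatou conjecture predicts that a structurally stable rational map has no
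critical point in its Julia set. The first critical points one tries to
exclude are those along whose orbit the derivative grows. Avila
\cite[Theorem 1.1]{A} proved that a rational map $R$ with $J(R)\subset\C$ is
not structurally stable if some critical point $c\in J(R)$ is \emph{summable},
\begin{equation}\label{sum}
\sum_{k=0}^\infty\frac1{|DR^k(R(c))|}<\infty,
\end{equation}
and if some $v$, holomorphic near the closure of the orbit of $c$, satisfies
\begin{equation}\label{nontriv}
\sum_{k=0}^\infty\frac{v(R^k(c))}{DR^k(R(c))}\neq0.
\end{equation}

His approach is to turn $v$ into a quasiregular perturbation of $R$, to
straighten it by the Measurable Riemann Mapping Theorem, and to differentiate
a holomorphic motion of the Julia set. For this one must know that the Fatou
set of a stable map is a union of attracting basins. That fact rests on
Sullivan's theorem on wandering domains, the classification of periodic
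components, and Ma\~n\'e's theorem on Herman rings \cite{Ma}.

A second approach is due to Levin \cite{L1,L2} and Makienko \cite{M}; Astorg
\cite{As} gave a shorter version based on Epstein's deformation theory. Here
the critical orbit of a stable map produces a fixed point $\phi$ of a transfer
operator. One shows, again from the structure of the Fatou set, that $\phi$
vanishes off the postcritical set. (Herman rings must either be excluded by
\cite{Ma} or be treated separately, as in \cite{L3}.) To reach a contradiction
for general rational maps, these works add a hypothesis, usually that
continuous functions on the postcritical set are uniform limits of rational
ones. See the introduction of \cite{CM} for a recent account.

Our proof starts from the same $\phi$, whose modulus is the density of a
finite invariant measure, and replaces the rest by two short arguments.
Poincar\'e recurrence for \emph{pairs} of points shows that $\phi$ vanishes on
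some disk. A peak function, composed with iterates of $R$, then shows that one
such disk is already impossible. So we never need to know what the Fatou
components are, and we use neither quasiconformal maps nor approximation
theorems. The tools are Montel's theorem, Poincar\'e recurrence and the
identity $\op(1/z)=\pi\delta_0$. We obtain:

\begin{thm}[see Corollary \ref{final}]\label{main}
A rational map $R$ with $J(R)\subset\C$ which has a summable critical point
$c\in J(R)$ is not structurally stable.
\end{thm}

(This contains Avila's theorem, since (\ref{nontriv}) is not assumed. In fact
(\ref{nontriv}) follows from (\ref{sum}), by Theorem \ref{trans}. As far as we
know, this is new.)

The first two lemmas below are known in substance, and are proved in full.
Lemma \ref{stable} is a standard normality argument; compare \cite{MSS} and
\cite[Corollary 2.9]{A}. In Lemma \ref{invariant}, the fixed point is Levin's
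\cite{L1}, and our computation condenses the residue calculation of \cite{L2}.
The invariance of $|\phi|$, a form of Thurston's contraction principle
\cite{DH}, is in \cite[Lemma 13]{M}, where an observation of Epstein is
credited. Our contribution is the way the proof is completed in
\S\ref{holes}. The use of peak functions against atoms is borrowed from the
theory of uniform algebras \cite{G}.

In the Appendix we specialize the argument to unicritical polynomials.

\subsection{Notation and definitions}

The Riemann sphere is $\overline\C$, and $\sigma$ is the spherical distance.
Integrals written without a measure are taken with respect to area.

The Cauchy transform of a finite complex measure $\nu$, carried by a compact
set $X\subset\C$, is
$$
\phi(w)=\int\frac{d\nu(z)}{z-w}.
$$
It is holomorphic off $X$. By Fubini's theorem, the integral converges
absolutely for almost every $w$, the function $\phi$ is locally integrable,
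and $\op\phi=-\pi\nu$ in the sense of distributions.

\section{Rational maps}

The rational maps of degree $d\geq2$ form a Zariski open subset $\Rat_d$ of
$\mathbb P^{2d+1}$. A map $R\in\Rat_d$ is structurally stable if all nearby
maps are topologically conjugate to it on $\overline\C$. Its Fatou set $F(R)$
is the largest open set on which the iterates are equicontinuous at each
point, and its Julia set $J(R)$ is the complement. Both are completely
invariant.

From now on we fix $R\in\Rat_d$ with $J(R)\subset\C$ and a summable critical
point $c\in J(R)$. Put $c_k=R^k(c)$ and $\rho_k=DR^k(c_1)$, and let
$$
\mu(v)=\sum_{k=0}^\infty\frac{v(c_k)}{\rho_k}
$$
whenever the series converges absolutely.

\subsection{Infinitesimal perturbations}

Write $R=P/Q$ with $P$ and $Q$ coprime. Let $T_R$ be the space of rational
functions $v$ such that $Q^2v$ is a polynomial of degree at most $2d$. These
functions are holomorphic near $J(R)$, where $R$ has no poles. Since $Q^2DR$
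has degree at most $2d-2$, both $DR$ and $z\,DR$ lie in $T_R$.

Every $v\in T_R$ is the derivative at $\lambda=0$ of a family
$$
R_\lambda=\frac{P+\lambda A}{Q+\lambda B},\qquad \deg A,\ \deg B\leq d.
$$
Indeed, this derivative is $(AQ-BP)/Q^2$, and the linear map
$(A,B)\mapsto AQ-BP$ has kernel $\C\cdot(P,Q)$, hence rank $2d+1=\dim T_R$.

\begin{lemma}\label{stable}
If $R$ is structurally stable, then $\mu$ vanishes on $T_R$.
\end{lemma}

\begin{proof}
Call a map in $\Rat_d$ generic if it has $2d-2$ distinct critical points, it
has $d+1$ distinct fixed points, and no critical orbit contains a fixed point.
The other maps form a countable union of proper algebraic
subsets,\footnote{These are defined by discriminants and resultants. They are
proper because $(z^d+z)/(z^{d-1}+2)$ has the first property and $z^{-d}$ has
the other two.} so generic maps are dense. Being generic is preserved by
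topological conjugacy. Hence $R$ and all maps near $R$ are generic.

Let $v\in T_R$, and let $R_\lambda$ be as above. For small $\lambda$, the
simple critical point $c$ has a holomorphic continuation $c(\lambda)$, and so
do three distinct fixed points. The functions
$\lambda\mapsto R_\lambda^n(c(\lambda))$ avoid these three moving points, so
they form a normal family by Montel's theorem. Their values at $0$ lie in the
compact set $J(R)\subset\C$, so their derivatives $s_n$ at $0$ are bounded.
The chain rule gives $s_1=v(c)$ and $s_{n+1}=v(c_n)+DR(c_n)s_n$, whence
$$
\sum_{k=0}^n\frac{v(c_k)}{\rho_k}=\frac{s_{n+1}}{\rho_n}.
$$
The right side tends to $0$ by (\ref{sum}).
\end{proof}

\subsection{Measures}

Let $X\subset J(R)$ be the closure of $\{c_k:k\geq1\}$, so that
$R(X)\subset X$. Let $\phi$ be the Cauchy transform of the finite measure
$$
\nu=\sum_{k=0}^\infty\frac{\delta_{c_{k+1}}}{\rho_k}.
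$$
This measure has an atom at $c_1$. Its mass there is $1$ if $c_1$ is not
periodic, and $(1-1/\rho_q)^{-1}$ if $c_1$ has period $q$.

We have $DR(c_0)=0$, and $\rho_k=DR(c_k)\rho_{k-1}$ for $k\geq1$. Comparing
the series term by term, we get
\begin{equation}\label{shift}
\mu(f\circ R)=\int f\,d\nu=\mu(f\,DR)
\end{equation}
for every $f$ which is finite on the orbit of $c$ and has
$\sum|f(c_{k+1})/\rho_k|<\infty$.

\begin{lemma}\label{invariant}
If $\mu$ vanishes on $T_R$, then $m(E)=\int_E|\phi|$ is a finite
$R$-invariant measure on $\overline\C$.
\end{lemma}

\begin{proof}
By (\ref{shift}), $\int d\nu=\mu(DR)=0$ and $\int z\,d\nu=\mu(z\,DR)=0$. So
$\phi(w)=O(|w|^{-3})$ at infinity, and $m$ is finite.

Let $w\in\C$ be a regular value of $R$ other than $R(\infty)$, and put
$$
v_w(z)=\frac1{R(z)-w}-\sum_{R(y)=w}\frac1{DR(y)^2}\,\frac{DR(z)}{z-y}.
$$
The simple poles at each $y$ cancel, so $Q^2v_w$ is a polynomial. Its degree
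is at most $2d$, because $Q^2/(R-w)=Q^3/(P-wQ)$ and $P-wQ$ has degree $d$.
Thus $\mu(v_w)=0$. For almost every $w$, the series defining $\phi$ converges
absolutely at $w$ and at its preimages, and (\ref{shift}) turns $\mu(v_w)=0$
into
$$
\phi(w)=\sum_{R(y)=w}\frac{\phi(y)}{DR(y)^2}.
$$
Taking absolute values and changing variables, we get $m(E)\leq m(R^{-1}(E))$
for every Borel set $E$. The same holds for the complement of $E$, and $m$ is
finite, so equality holds.
\end{proof}

\subsection{Holes in the support}\label{holes}

We now show that $m$ must vanish on some disk, and then that it cannot.

\begin{lemma}\label{hole}
Every finite $R$-invariant measure $m$ vanishes on some non-empty open subset
of $F(R)$.
\end{lemma}

\begin{proof}
The open set $F(R)$ is non-empty, so it contains a regular value of $R$, and
hence two points $y\neq y'$ with $R(y)=R(y')$. Let $\delta=\sigma(y,y')/2$. By
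equicontinuity, there are open neighborhoods $U,U'\subset F(R)$ of $y,y'$ such
that
$$
\sigma(R^n(z),R^n(z'))<\delta<\sigma(z,z')
\qquad\text{for all }(z,z')\in U\times U',\ n\geq1.
$$
So no point of $U\times U'$ returns to $U\times U'$ under $R\times R$. This
map preserves $m\times m$, and Poincar\'e recurrence gives $m(U)\,m(U')=0$.
\end{proof}

\begin{thm}\label{trans}
There exists $v\in T_R$ with $\mu(v)\neq0$.
\end{thm}

\begin{proof}
Suppose not. By Lemmas \ref{invariant} and \ref{hole}, $m$ is finite and
invariant, and $\phi$ vanishes near some $b\in\C\setminus X$. Being
holomorphic off $X$, it vanishes on the whole disk $\Delta=\{|z-b|<r\}$, where
$r=\dist(b,X)$. Let
$$
f(z)=\frac r{z-b}.
$$
Then $\max_X|f|=1$, while $|f|<1$ almost everywhere for $m$.

Let $a=|\nu(\{c_1\})|>0$. Fix a smooth function $\chi:\C\to[0,1]$ with
$\chi(c_1)=1$, supported so close to $c_1$ that
$\int_{X\setminus\{c_1\}}\chi\,d|\nu|\leq a/4$.

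Let $p\geq1$ be an integer. The orbit of $c_1$ is dense in $X$, so we can
choose $n=n(p)\geq0$ such that the rational function
$$
g=(f\circ R^n)^p
$$
satisfies $|g(c_1)|\geq1/2$. Also $|g|\leq1$ on $X$, since $R(X)\subset X$.
Therefore $|\int\chi g\,d\nu|\geq a/2-a/4=a/4$.

The poles of $g$ lie in the open set $R^{-n}(\Delta)$. This set is disjoint
from $X$, and $\phi$ vanishes on it because $m(R^{-n}(\Delta))=m(\Delta)=0$.
It follows that $\op(g\phi)=-\pi g\nu$ on $\C$: away from the poles this is
the Leibniz rule, and near them both sides are zero. Testing against $\chi$
and using the invariance of $m$ once more, we obtain
$$
\frac{\pi a}4\leq\pi\left|\int\chi g\,d\nu\right|
=\left|\int g\phi\,\op\chi\right|
\leq\|\op\chi\|_\infty\int|g|\,dm
=\|\op\chi\|_\infty\int|f|^p\,dm.
$$
As $p\to\infty$ the right side tends to $0$, by dominated convergence. This is
a contradiction.
\end{proof}

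Theorem \ref{main} is now immediate:

\begin{cor}\label{final}
The map $R$ is not structurally stable.
\end{cor}

\begin{proof}
Combine Lemma \ref{stable} and Theorem \ref{trans}.
\end{proof}

\begin{rem}
In the terminology of \cite{A}, Theorem \ref{trans} shows that the measure
$\mu_{R,c}$ is always non-trivial. Its proof allows $c$ to be a multiple or a
preperiodic critical point, $X$ to have positive area, and $R$ to have
rotation domains.
\end{rem}

\appendix

\section{Appendix: unicritical polynomials}

For $z^d+t$ one can take $v=1$ in Theorem \ref{trans}. This is a theorem of
Levin \cite{L1}; in the Appendix of \cite{A} it is derived from Lyubich's
theory of hybrid classes. It also follows from the argument above.

\begin{cor}
Let $R(z)=z^d+t$. If the critical point $0$ lies in $J(R)$ and is summable,
then
$$
\sum_{k=0}^\infty\frac1{DR^k(t)}\neq0.
$$
\end{cor}

\begin{proof}
Suppose that $\mu(1)=0$. The contradiction in the proof of Theorem
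\ref{trans} only required $\mu$ to vanish on $DR$, on $z\,DR$ and on the
functions $v_w$, so it is enough to check these.

By (\ref{shift}), $\mu(DR)=\mu(1)=0$. Since $z\,DR=d\cdot(R-t)$, the same
identity gives $\mu(R)=\mu(z\,DR)=d\cdot\mu(R)$, so $\mu(z\,DR)=0$. Finally,
the polynomial $v_w$ is $O(z^{d-2})$ at infinity and equals
$1/(t-w)+O(z^{d-1})$ at $0$. Hence it is constant, and $\mu(v_w)=0$.
\end{proof}

Our method needs a disk disjoint from the critical orbit, so it says nothing
about the following case.

\begin{problem}
Can a structurally stable rational map have a critical point which is summable
for the spherical metric and whose orbit is dense in $\overline\C$?
\end{problem}

\end{document}
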